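\documentclass[10pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\io}{\int_\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\Mp}{\mathcal{M}_+}
\newcommand{\B}{\mathcal{B}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{remark}{Remark}[section]

\title{Admissible initial measures, uniqueness and immediate smoothing in a Keller--Segel system with logistic terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study which nonnegative initial data give rise to global solutions, smooth for $t>0$, of the Neumann problem for
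\[
\begin{cases}
u_t=\Delta u-\chi\nabla\cdot(u\nabla v)+\kappa u-\mu u^2,\\
v_t=\Delta v-v+u,
\end{cases}
\]
where $\chi,\kappa\in\R$ and $\mu>0$. In bounded planar domains, and for $v_0$ in a scale-invariant class containing $W^{1,2}$, $L^\infty$ and $BMO$, a finite measure $u_0$ is admissible if and only if it vanishes on sets of logarithmic capacity zero. The solution is then unique, without any smallness assumption. For $\chi<0$ this characterization can fail if $W^{1,2}$ is replaced by $W^{1,p}$ with any $p<2$. If $u_0\in L^1$, a solution exists for every finite measure $v_0$ and attains $u_0$ in the norm of $L^1$. For large $\mu$, the last result holds in every dimension $n\ge2$.\\
\textbf{Math Subject Classification (MSC2020):} 35B65, 35A02, 35R06, 35K51, 35Q92, 92C17
\end{abstract}

\section{Introduction}

Chemotactic aggregation can drive a population into a singular state (see the survey \cite{BBTW}). Here we ask from which singular states a smooth evolution can start, and whether such a state determines the evolution. We consider
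\begin{subequations}\label{sys}
\begin{align}
u_t&=\Delta u-\chi\nabla\cdot(u\nabla v)+\kappa u-\mu u^2&&\text{in }\Om\times(0,\infty),\label{sys:u}\\
v_t&=\Delta v-v+u&&\text{in }\Om\times(0,\infty),\label{sys:v}\\
&\partial_\nu u=\partial_\nu v=0&&\text{on }\partial\Om\times(0,\infty),\label{sys:b}\\
&u(0)=u_0,\quad v(0)=v_0\label{sys:i}
\end{align}
\end{subequations}
in a smooth bounded domain $\Om\subset\R^n$, $n\ge2$, with $\chi,\kappa\in\R$ and $\mu>0$. The data belong to the set $\Mp$ of finite nonnegative Borel measures on $\Ob$. A \emph{solution} is a pair of nonnegative functions in $C^{2,1}(\Ob\times(0,\infty))$ which satisfies \eqref{sys:u}--\eqref{sys:b} pointwise and for which $u(t)\to u_0$ and $v(t)\to v_0$ weakly-$*$ in $C(\Ob)^*$ as $t\searrow0$. By parabolic regularity theory, solutions are of class $C^\infty$ for $t>0$.

For regular data, \eqref{sys} is globally solvable if $n=2$ \cite{OTYM}. In higher dimensions this is known when $\mu$ is large. One sufficient condition, due to Winkler \cite{W10} (see \cite{Jiang} for a recent extension), is that
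\begin{equation}\label{convex}
\Om\text{ is convex},\qquad \chi>0,\qquad \mu>\tfrac{n\chi}4.
\end{equation}
Others rest on maximal Sobolev regularity \cite{YCJZ,ZLBZ}. We use the version
\begin{equation}\label{mu}
\mu>\tfrac{p-1}{p}\,|\chi|\,\Lambda_{p+1}\qquad\text{for some }p>\tfrac n2.
\end{equation}
Here $\Lambda_q$, $1<q<\infty$, is the best constant in $\|\Delta w\|_{L^q(\Om\times(0,1))}\le\Lambda_q\|f\|_{L^q(\Om\times(0,1))}$ for the problem $w_t=\Delta w-w+f$, $\partial_\nu w=0$, $w(0)=0$. It is finite \cite{HP} and, by interpolation, locally bounded in $q$. Letting $p\searrow1$ shows that \eqref{mu} always holds if $n=2$.

Without logistic terms, local solutions with measure data were constructed in \cite{Biler}. Immediate smoothing of measures is known in one dimension \cite{W1D}, for parabolic--elliptic variants \cite{Heihoff} and under flux limitation \cite{Kohatsu}. Uniqueness results for the fully parabolic system in the plane include \cite{DL}, for small data in $L^1\times L^\infty$, and \cite{CM}, for data of finite entropy.

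For \eqref{sys} itself, integrable data lead to global generalized solutions, even under much weaker degradation \cite{W23,Fuest}, but those results do not assert smoothness. The closest earlier result, and the strongest on smooth solutions of which we are aware, is due to Lankeit \cite{L}: if $n=2$, nonnegative data $(u_0,v_0)\in L^1(\Om)\times W^{1,2}(\Om)$ admit a solution, and $u(t)\to u_0$ weakly in $L^1(\Om)$. Uniqueness is not addressed there.

Our first theorem removes the regularity assumption on $v_0$, gives norm continuity, and covers higher dimensions.

\begin{theorem}\label{thm:L1}
Let $n=2$, or let $n\ge3$ and assume \eqref{convex} or \eqref{mu}. For every nonnegative $u_0\in L^1(\Om)$ and every $v_0\in\Mp$, problem \eqref{sys} has a solution which is bounded in $\Om\times(\tau,\infty)$ for each $\tau>0$ and satisfies
\[
u\in C([0,\infty);L^1(\Om)).
\]
If $v_0\in X$, where $X=L^1(\Om)$ or $X=W^{1,2}(\Om)$, then also $v\in C([0,\infty);X)$.
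\end{theorem}

The class of signals cannot be enlarged. Indeed, if $\io u$ is bounded near $t=0$, testing \eqref{sys:v} shows that every nonnegative $v$ has a weak-$*$ limit in $\Mp$.

Passing from $u_0\in L^1(\Om)$ to measures meets an obstruction, because the term $-\mu u^2$ can destroy concentrated mass instantly. For the scalar equation $u_t=\Delta u-u^2$ in the plane, Brezis and Friedman \cite{BF} proved that Dirac masses are not admissible, and Baras and Pierre \cite{BP} identified the admissible measures as those vanishing on sets of capacity zero. We show that the same criterion governs \eqref{sys} whenever $v_0$ belongs to
\[
\B:=\Big\{v_0\in\Mp\ \Big|\ [v_0]:=\sup_{0<t\le1}\sqrt t\,\|\nabla e^{t\Delta}v_0\|_{L^\infty(\Om)}<\infty\Big\},
\]
where $e^{t\Delta}$ is the Neumann heat semigroup. The quantity $[v_0]$ matches the scaling of \eqref{sys}; its whole-space analogue is assumed small in \cite{DL}. For $n=2$, the class $\B$ contains all nonnegative functions in $W^{1,2}(\Om)$, $L^\infty(\Om)$ or $BMO$ (Lemma~\ref{lem:B}).

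A finite, compactly supported measure $\sigma\ge0$ on $\R^2$ has \emph{finite energy} if $\iint\ln\frac1{|x-y|}\dd\sigma(x)\dd\sigma(y)<\infty$. A Borel set is \emph{polar}, or of logarithmic capacity zero, if it is a null set for all such measures \cite[Sec.~3.2]{Ransford}. For $u_0\in\Mp$ we put
\begin{equation}\label{def:P}
P(x):=\int_{\Ob}\ln\frac1{|x-y|}\dd u_0(y),\qquad u_0^*:=u_0|_{\{P<\infty\}}.
\end{equation}

\begin{theorem}\label{thm:main}
Let $n=2$, $u_0\in\Mp$ and $v_0\in\B$.
\begin{enumerate}
\item[(i)] Problem \eqref{sys} has a solution if and only if $u_0$ vanishes on all polar sets, or equivalently, if and only if $u_0=u_0^*$.
\item[(ii)] There is at most one solution.
\item[(iii)] As $\eps\searrow0$, the solutions with data $(e^{\eps\Delta}u_0,e^{\eps\Delta}v_0)$ converge in $C^{2,1}_{loc}(\Ob\times(0,\infty))$ to the solution with data $(u_0^*,v_0)$.
\end{enumerate}
\end{theorem}

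In particular, the solutions of \cite{L} are unique and norm continuous in $L^1\times W^{1,2}$. Every measure with $u_0(B_r(x))\le Cr^d$ for some $d>0$ is admissible, whatever its mass. This includes populations concentrated on curves or on self-similar Cantor sets. No measure with an atom is admissible. Part (iii) identifies $u_0^*$ as a reduced measure in the spirit of \cite{BMP}.

Some assumption on $v_0$ is needed in (i), since a sufficiently singular repellent can save a point mass from extinction.

\begin{theorem}\label{thm:dirac}
Let $\Om=B_1(0)\subset\R^2$, $\chi<0$ and $a\in(0,1)$. Then \eqref{sys} has a solution with $u_0=\delta_0$ and $v_0=|x|^{-a}$. Hence in Theorem~\ref{thm:main}\,(i) the hypothesis $v_0\in\B$ cannot be replaced by $0\le v_0\in W^{1,p}(\Om)$ for any $p<2$.
\end{theorem}

\begin{remark}
We make no claim about uniqueness if $v_0\notin\B$ or $n\ge3$.
\end{remark}

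Solutions will be obtained as limits of solutions with smooth data. Compactness for $t>0$ follows from bounds that depend on the data only through their masses (Section~\ref{sec:positive}). The main work concerns $t=0$ and is done in Section~\ref{sec:initial}. The argument of \cite{L} relies there on $\nabla v\in L^4(\Om\times(0,1))$ and on equiintegrability of the data, and our setting provides neither in general. For integrable $u_0$ we use a bounded function of both components instead. For measures we compare local masses at scale $\sqrt t$ with those of $u_0$, which links $\int_0^1\io u^2$ to the logarithmic energy. Uniqueness follows from an estimate for an adjoint equation with a large critical drift. The theorems are proved in Section~\ref{sec:proofs}.

\medskip
\textbf{Notation.} We write $\|\cdot\|_p$ for the norm of $L^p(\Om)$. In convolutions, functions and measures are extended by zero. Data are called \emph{regular} if both components are nonnegative, lie in $C^\infty(\Ob)$ and have zero normal derivative. The letter $m$ denotes an upper bound for $u_0(\Ob)+v_0(\Ob)$. Constants $C$ may change from line to line, while $c_1,c_2,\dots$ are fixed within a proof. Unless stated otherwise, they depend only on $\Om$, the parameters and $m$.

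\section{Local existence and basic estimates}

The Neumann heat kernel $G\ge0$ is symmetric, has integral one in each space variable, and obeys
\begin{equation}\label{gauss}
G(x,y,t)+\sqrt t\,|\nabla_xG(x,y,t)|\le Ct^{-\frac n2}e^{-\frac{|x-y|^2}{Ct}}\qquad\text{for }x,y\in\Ob,\ t\in(0,1]
\end{equation}
(see \cite[Thm.~2.2]{Mora}). Thus, for $t\le1$, $1\le p\le q\le\infty$ and vector fields $F\in C^1(\Ob)$ with $F\cdot\nu=0$,
\begin{equation}\label{sg}
\|e^{t\Delta}f\|_q+\sqrt t\,\|\nabla e^{t\Delta}f\|_q\le Ct^{-\frac n2(\frac1p-\frac1q)}\|f\|_p,\qquad
\sqrt t\,\|e^{t\Delta}\nabla\cdot F\|_q\le Ct^{-\frac n2(\frac1p-\frac1q)}\|F\|_p.
\end{equation}
Subtracting $f(x)$ under the integral, we also obtain for $s\ge0$, $\alpha\in(0,\frac12]$ and $t\le1$ that
\begin{equation}\label{modulus}
\|e^{t\Delta}f-f\|_\infty+\sqrt t\,\|\nabla e^{t\Delta}f\|_\infty\le C(t+s)^\alpha
\quad\text{if }|f(x)-f(y)|\le(|x-y|^2+s)^\alpha\text{ for all }x,y.
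\end{equation}

\begin{lemma}\label{lem:ex}
For regular data there are $T_{\max}\in(0,\infty]$ and a unique classical solution in $(C^{2,1}(\Ob\times[0,T_{\max})))^2$. It is nonnegative, and if $T_{\max}<\infty$, then $u$ is unbounded.
\end{lemma}
\begin{proof}
This is the standard local theory (\cite[Lemma~1.1]{W10}, \cite[Lemma~3.1]{BBTW}), combined with Schauder estimates up to $t=0$.
\end{proof}

The next two lemmata apply to every solution of \eqref{sys}, and to those of Lemma~\ref{lem:ex} as long as they exist.

\begin{lemma}\label{lem:mass}
For $t>0$ we have $\io u(t)\le e^{|\kappa|t}u_0(\Ob)$ and
\[
\io u(t)+\io v(t)+\int_0^{\min\{t,1\}}\io u^2\le C.
\]
\end{lemma}
\begin{proof}
The masses tend to $u_0(\Ob)$ and $v_0(\Ob)$ as $t\searrow0$, and
\[
\ddt\io u=\kappa\io u-\mu\io u^2\le\kappa\io u-\frac\mu{|\Om|}\Big(\io u\Big)^2,\qquad \ddt\io v=-\io v+\io u.
\]
ODE comparison bounds the masses. Integrating the first identity then bounds $\iint u^2$.
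\end{proof}

\begin{lemma}\label{lem:w}
We have $v=z+w$, where
\[
z(t):=e^{t(\Delta-1)}v_0,\qquad w(t):=\int_0^te^{(t-s)(\Delta-1)}u(s)\dd s.
\]
Moreover, for $t\le1$,
\[
\|w(t)\|_1\le Ct,\qquad \|w(t)\|_{W^{1,2}(\Om)}^2\le\int_0^t\io u^2,\qquad \int_0^t\io|\nabla w|^4\le C.
\]
\end{lemma}
\begin{proof}
The decomposition follows by letting $\tau\searrow0$ in Duhamel's formula on $(\tau,t)$. Lemma~\ref{lem:mass} gives the first bound. Testing the equation for $w$ by $w-\Delta w$ yields $\|w(t)\|_{W^{1,2}}^2+\int_0^t\|\Delta w\|_2^2\le\int_0^t\|u\|_2^2$. As in \cite[Lemma~2.7]{L}, we conclude with the Gagliardo--Nirenberg inequality $\|\nabla w\|_4^4\le C(\|\Delta w\|_2^2+\|\nabla w\|_2^2)\|\nabla w\|_2^2$.
\end{proof}

\begin{lemma}\label{lem:B}
Let $n=2$. If $v_0\ge0$ is the restriction of a function in $BMO(\R^2)$, in particular if $v_0\in W^{1,2}(\Om)+L^\infty(\Om)$, then $v_0\in\B$. Every $v_0\in\B$ satisfies $\sup_{\eps\in(0,1)}[e^{\eps\Delta}v_0]<\infty$.
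\end{lemma}
\begin{proof}
Let $\bar v$ be the mean of the extension over $B_{\sqrt t}(x)$. The mean of $|v_0-\bar v|$ over $B_{2^j\sqrt t}(x)$ is at most $C(1+j)\|v_0\|_{BMO}$. Since $\nabla e^{t\Delta}v_0=\nabla e^{t\Delta}(v_0-\bar v)$, summing \eqref{gauss} over dyadic annuli gives $[v_0]\le C\|v_0\|_{BMO}$. Functions in $W^{1,2}(\Om)$ extend to $W^{1,2}(\R^2)\subset BMO(\R^2)$. For the last claim, use the definition of $[v_0]$ if $t+\eps\le1$, and \eqref{sg} otherwise.
\end{proof}

\section{Behaviour near the initial time}\label{sec:initial}

The statements of this section are a priori results about solutions. That regular data have global solutions will be shown, independently, in Lemma~\ref{lem:C2}.

\subsection{Integrable densities: A functional coupling both components}

If $v_0$ is only a measure, $\nabla v$ need not be square integrable near $t=0$. We therefore use a quantity that gives little weight to the region where $v$ is large. Combining a one-sided inequality for such a quantity with an upper bound for the mass is an idea from the theory of generalized solutions \cite{LW,Zhigun,W23,Fuest}.

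\begin{lemma}\label{lem:E}
Let $(u,v)$ be a solution with regular data, $\lambda:=2|\chi|+1$ and $E:=\frac{e^{-\lambda v}}{1+u}$. Then
\[
\io E(t)\zeta^2\le\io E(0)\zeta^2+Ct\|\zeta\|_{W^{1,2}(\Om)}^2\qquad\text{for all }t>0,\ \zeta\in C^1(\Ob).
\]
\end{lemma}
\begin{proof}
Put $\ell:=\ln(1+u)$, $\beta:=\frac u{1+u}$ and $h:=\ell+\lambda v$, so that $E=e^{-h}$. With $J:=\nabla h-\chi\beta\nabla v$ and $R:=\beta(\kappa-\mu u)+\lambda(u-v)$, we have
\[
h_t=\nabla\cdot J+|\nabla\ell|^2-\chi\beta\nabla v\cdot\nabla\ell+R.
\]
Writing $D^2:=|\nabla h|^2+|\nabla\ell|^2$ and integrating by parts, we find
\[
\ddt\io E\zeta^2=2\io E\zeta\nabla\zeta\cdot J-\io E\zeta^2\big(D^2-\chi\beta\nabla v\cdot(\nabla h+\nabla\ell)\big)-\io ER\zeta^2.
\]
Since $\lambda\nabla v=\nabla h-\nabla\ell$ and $|\chi|\beta\le\frac\lambda2$, we have $|J|\le2D$ and $|\chi\beta\nabla v\cdot(\nabla h+\nabla\ell)|\le\frac12D^2$. Moreover, $E\le1$ and $|ER|\le|\kappa|+\mu+\lambda+1$. By Young's inequality the right-hand side is at most $8\io|\nabla\zeta|^2+C\io\zeta^2$.
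\end{proof}

\subsection{Scale-invariant bounds}\label{sec:scale}

In Subsections~\ref{sec:scale}--\ref{sec:unique} we assume that $n=2$ and $v_0\in\B$, and that $m$ also bounds $[v_0]$.

\begin{lemma}\label{lem:scale}
Every solution satisfies
\[
\|\nabla v(t)\|_\infty\le\frac C{\sqrt t}\qquad\text{and}\qquad t^2\|u(t)\|_\infty^2\le C\int_{t/8}^t\io u^2\qquad\text{for all }t\in(0,1].
\]
In particular, $t\|u(t)\|_\infty$ tends to $0$ as $t\searrow0$ and belongs to $L^2((0,1);\frac{\mathrm dt}t)$.
\end{lemma}
\begin{proof}
For $y:=\io u^2$, testing \eqref{sys:u} by $u$ gives
\[
y'+\|\nabla u\|_2^2\le\chi^2\io u^2|\nabla v|^2+2|\kappa|y\le\frac Cty+C\|u\|_4^2\|\nabla w\|_4^2.
\]
Since $\|u\|_4^2\le C(\|\nabla u\|_2\|u\|_2+\|u\|_2^2)$, it follows that $y'\le C(\frac1t+\|\nabla w\|_4^4)y$. By Lemma~\ref{lem:w}, $y(t)\le Cy(s)$ for $s\in[\frac t2,t]$. Hence
\begin{equation}\label{L2}
\|u(t)\|_2^2\le\frac Ct\int_{t/2}^t\io u^2\le\frac Ct.
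\end{equation}
Now \eqref{sg} yields $\|\nabla w(t)\|_8\le C\int_0^t(t-s)^{-7/8}s^{-1/2}\dd s\le Ct^{-3/8}$. We discard $-\mu u^2$ by comparison and apply Duhamel's formula to $e^{-\kappa t}u$. For $(p,q)=(2,4)$ and $(p,q)=(4,\infty)$ this gives
\begin{align*}
\|u(t)\|_q&\le Ct^{-\frac14}\|u(\tfrac t2)\|_p+C\int_{t/2}^t\Big((t-s)^{-\frac34}\|\nabla z(s)\|_\infty+(t-s)^{-\frac78}\|\nabla w(s)\|_8\Big)\|u(s)\|_p\dd s\\
&\le Ct^{-\frac14}\sup_{s\in[t/2,t]}\|u(s)\|_p.
\end{align*}
Together with \eqref{L2}, this proves the bound for $\|u(t)\|_\infty$ and shows that $\|u(t)\|_4\le Ct^{-3/4}$. Therefore $\|\nabla w(t)\|_\infty\le C\int_0^t(t-s)^{-3/4}s^{-3/4}\dd s\le Ct^{-1/2}$. The last assertion follows from Lemma~\ref{lem:mass} and Fubini's theorem.
\end{proof}

\subsection{Local masses and logarithmic energy}

For $t\in(0,1]$, $x\in\R^2$ and $\sigma\in\Mp$, let
\[
\rho_t(x):=\frac t{(t+|x|^2)^2},\qquad J_t(\sigma):=\int\rho_t*\sigma\dd\sigma.
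\]
As $\int_0^1\rho_t(x)\dd t=\ln\frac{1+|x|^2}{|x|^2}-\frac1{1+|x|^2}$, we have
\begin{equation}\label{energy}
\sigma\text{ has finite energy}\iff\int_0^1J_t(\sigma)\dd t<\infty.
\end{equation}
From $\int_{\R^2}\rho_t=\pi$ and $\rho_t(\frac x2)\le16\rho_t(x)$ we get $\rho_t*\rho_t\le32\pi\rho_t$, and thus
\begin{equation}\label{rhoL2}
\|\rho_t*\sigma\|_{L^2(\R^2)}^2\le32\pi J_t(\sigma).
\end{equation}
We will follow parts of the population by means of the linear problem
\begin{equation}\label{part}
\omega_t=\Delta\omega-\chi\nabla\cdot(\omega\nabla v)+(\kappa-\mu u)\omega,\qquad\partial_\nu\omega=0,
\end{equation}
which is solved by $u$ itself.

\begin{lemma}\label{lem:local}
Let $(u,v)$ be a solution, and let $\omega\ge0$ solve \eqref{part} classically for $t\in(0,1]$, with $\omega(t)\to\omega_0\in\Mp$ weakly-$*$ as $t\searrow0$. Then, in $\R^2$ and for all $t\in(0,1]$,
\[
\rho_t*\omega(t)\le C\rho_t*\omega_0\qquad\text{and}\qquad
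\rho_t*\omega_0\le C\rho_t*\omega(t)+C\rho_t*\int_0^tu\omega\dd s.
\]
\end{lemma}
\begin{proof}
We first adapt $\rho_t$ to the boundary condition. Fix $d\in C^\infty(\Ob)$ with $d=0$ and $\nabla d=-\nu$ on $\partial\Om$, and set
\[
\Theta(x):=x-\sqrt t\,\arctan\Big(\frac{d(x)}{\sqrt t}\Big)\nabla d(x).
\]
Then $|\Theta(x)-x|\le C\sqrt t$, $|D\Theta|\le C$, $|D^2\Theta|\le Ct^{-1/2}$, and $\partial_\nu\Theta=0$ on $\partial\Om$. Also $\sqrt t|\nabla\rho_t|+t|D^2\rho_t|\le C\rho_t$. For any $y\in\R^2$, the function $\varphi(x):=\rho_t(\Theta(x)-y)$ therefore satisfies
\[
C^{-1}\rho_t(x-y)\le\varphi(x)\le C\rho_t(x-y),\qquad\sqrt t\,|\nabla\varphi|+t|\Delta\varphi|\le C\varphi,\qquad\partial_\nu\varphi=0.
\]
By Lemma~\ref{lem:scale}, $M(s):=\io\omega(s)\varphi$ obeys
\[
\Big|M'(s)+\mu\io u\omega\varphi\Big|\le C\Big(\frac1t+\frac1{\sqrt{st}}\Big)M(s)\qquad\text{for }s\in(0,t).
\]
The bracket has integral $3$ over $(0,t)$. Hence $M(t)\le CM(0+)$ and $M(0+)\le CM(t)+C\int_0^t\io u\omega\varphi$.
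\end{proof}

The second of these inequalities yields the necessary condition.

\begin{lemma}\label{lem:nec}
If \eqref{sys} has a solution, then $u_0$ vanishes on all polar sets.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:mass}, $f:=\int_0^1u^2\dd s$ belongs to $L^1(\Om)$. By Lemma~\ref{lem:local},
\begin{equation}\label{nec1}
\rho_t*u_0\le c_1\rho_t*u(t)+c_1\rho_t*f\qquad\text{for }t\in(0,1].
\end{equation}
Suppose that $S\subset\Ob$ is polar and $\sigma_0:=u_0|_S\ne0$. Polar sets have Lebesgue measure zero, so $\sigma_0$ and $f\dd x$ are mutually singular. By Besicovitch's differentiation theorem \cite[Ch.~2]{Mattila}, $\int_{B_r(x)}f\big/\sigma_0(B_r(x))\to0$ as $r\searrow0$ for $\sigma_0$-a.e.\ $x$. Thus there are $\delta>0$ and a Borel set $S'\subset S$ such that $\sigma:=u_0|_{S'}\neq0$ and
\[
2c_1\int_{B_r(x)}f\le\sigma_0(B_r(x))\qquad\text{for all }x\in S',\ r\in(0,\delta).
\]
As $\rho_t$ is radially decreasing, the layer-cake formula gives $c_1\rho_t*f\le\frac12\rho_t*\sigma_0+c_1\delta^{-4}\|f\|_1$ on $S'$. Inserting this into \eqref{nec1}, we obtain with $c_2:=2c_1\delta^{-4}\|f\|_1$ that
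\[
\rho_t*\sigma\le\rho_t*\sigma_0\le2c_1\rho_t*u(t)+c_2\qquad\text{on }S'.
\]
We integrate with respect to $\sigma$ and use \eqref{rhoL2}:
\[
J_t(\sigma)\le2c_1\io u(t)\,(\rho_t*\sigma)+c_2m\le C\|u(t)\|_2J_t(\sigma)^{1/2}+c_2m.
\]
So $J_t(\sigma)\le C\|u(t)\|_2^2+2c_2m$, which is integrable over $(0,1)$. By \eqref{energy}, $\sigma$ has finite energy. This contradicts $\sigma(S)>0$.
\end{proof}

The first inequality shows that mass of finite energy is not lost.

\begin{lemma}\label{lem:suff}
Let $\sigma\in\Mp$ satisfy $\sigma\le u_0$. For $\eps\in(0,1)$, let $(u_\eps,v_\eps)$ be the solution with data $(e^{\eps\Delta}u_0,e^{\eps\Delta}v_0)$. Then, with $C$ independent of $\eps$,
\[
\io u_\eps(t)\ge\sigma(\Ob)-C\Big(\int_0^tJ_s(\sigma)\dd s\Big)^{1/2}\qquad\text{for all }t\in(0,1].
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:B}, the preceding estimates hold for $(u_\eps,v_\eps)$ uniformly in $\eps$. Let $\omega$ solve \eqref{part} for $(u_\eps,v_\eps)$, with $\omega(0)=e^{\eps\Delta}\sigma$. By comparison, $0\le\omega\le u_\eps$. By Lemma~\ref{lem:scale}, $y:=\io\omega^2$ satisfies
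\[
y'+\|\nabla\omega\|_2^2\le\frac{c_1}ty.
\]
Put $\delta:=\frac1{2(c_1+2)}$. The spectral theorem and the inequality $1\le\xi+e^{-\xi}$ give
\[
y(t)\le2\delta t\|\nabla\omega(t)\|_2^2+\|e^{\delta t\Delta}\omega(t)\|_2^2.
\]
Combining the two estimates, we find $(ty)'+y\le(c_1+2)\|e^{\delta t\Delta}\omega(t)\|_2^2$. By \eqref{gauss} and Lemma~\ref{lem:local},
\[
e^{\delta t\Delta}\omega(t)\le C\rho_t*\omega(t)\le C\rho_t*e^{\eps\Delta}\sigma\le C\rho_\eps*\rho_t*\sigma.
\]
Young's convolution inequality and \eqref{rhoL2} now give $(ty)'+y\le CJ_t(\sigma)$, whence $\int_0^ty\le C\int_0^tJ_s(\sigma)\dd s$. Finally,
\[
\io\omega(t)=\sigma(\Ob)+\int_0^t\io(\kappa-\mu u_\eps)\omega\ge\sigma(\Ob)-C\Big(\int_0^ty\Big)^{1/2}
\]
by the Cauchy--Schwarz inequality and Lemma~\ref{lem:mass}.
\end{proof}

\subsection{The adjoint equation. Uniqueness}\label{sec:unique}

Let $(u,v)$ be a solution and $b:=\chi\nabla v$. Then $b\cdot\nu=0$, and $|b(x,s)|\le K/\sqrt s$ for $s\le1$ with some $K>0$ by Lemma~\ref{lem:scale}. As $K$ need not be small, we include the drift in the linear operator. This principle is familiar from the uniqueness proofs for large measure data in \cite{GG,BM}. Here it is implemented through an oscillation estimate that uses only the size of $b$.

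Given $t\in(0,1]$ and $\eta\in C_c^\infty(\Om)$ with $|\eta|\le1$, let $\phi\in C^{2,1}(\Ob\times(0,t])$ solve
\begin{equation}\label{adj}
\mathcal L\phi:=\phi_s+\Delta\phi+b\cdot\nabla\phi=0,\qquad\partial_\nu\phi=0,\qquad\phi(t)=\eta.
\end{equation}
By the maximum principle, $|\phi|\le1$. The constants in the next two lemmata depend only on $K$ and $\Om$.

\begin{lemma}\label{lem:osc}
There are $\lambda,\gamma\in(0,1)$ such that, for all $y\in\Ob$ and $0<r\le\sqrt t$, the cylinders $Q_r:=(\Ob\cap B_r(y))\times(0,r^2]$ satisfy
\[
\osc_{Q_{\lambda r}}\phi\le\gamma\osc_{Q_r}\phi.
\]
\end{lemma}
\begin{proof}
If $\phi$ is not constant in $Q_r$, an affine change lets us assume $\inf_{Q_r}\phi=0$ and $\sup_{Q_r}\phi=1$. Let $\xi(x):=(1-\frac{|x-y|}r)_+$. By \eqref{modulus} there is $\delta_1=\delta_1(\Om)\in(0,1)$ such that $|e^{s\Delta}\xi-\xi|\le\frac1{10}$ for $s\le\tau:=\delta_1r^2$. Replacing $\phi$ by $1-\phi$ if necessary, we may assume that
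\[
\psi(s):=e^{(\tau-s)\Delta}\big(\xi\phi(\tau)\big),\qquad s\in[0,\tau],
\]
satisfies $\psi(y,0)\ge\frac9{20}$. We have $0\le\psi\le\xi+\frac1{10}$, and $|\nabla\psi|\le c_1\tau^{-1/2}$ for $s\le\frac\tau2$ by \eqref{sg}. Since $\psi(0)=e^{s\Delta}\psi(s)$, \eqref{modulus} gives $|\psi(x,s)-\psi(y,0)|\le C(|x-y|+\sqrt s)\tau^{-1/2}$ for these $s$. We can thus fix $\lambda$ with $\lambda^2\le\frac{\delta_1}2$ such that $\psi\ge\frac4{10}$ in $Q_{\lambda r}$.

Next we turn $\psi$ into a barrier. Choose $\delta_2\in(0,\frac12)$ with $2Kc_1\sqrt{\delta_2}\le\frac1{10}$, and define
\[
\ell(s):=\tfrac2{10}+2Kc_1\Big(\sqrt{\delta_2}-\sqrt{s/\tau}\Big)_+,\qquad
\theta(s):=\max\{\delta_2,s/\tau\}^{K^2/2},
\]
as well as $h:=(\psi-\ell)_+$ and $\underline\phi:=\theta h^2$. The derivatives $\underline\phi_s$ and $D^2\underline\phi$ are locally bounded in $\Ob\times(0,\tau)$, and $\partial_\nu\underline\phi=0$. Almost everywhere $\mathcal L\underline\phi=0$ on $\{h=0\}$, while on $\{h>0\}$
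\[
\mathcal L\underline\phi=\theta'h^2+2\theta h(b\cdot\nabla\psi-\ell')+2\theta|\nabla\psi|^2.
\]
For $s<\delta_2\tau$ we have $\theta'=0$ and $-\ell'=Kc_1/\sqrt{s\tau}\ge|b||\nabla\psi|$. For $s>\delta_2\tau$ we have $\ell'=0$ and $\theta'\ge\frac12|b|^2\theta$, so that $\mathcal L\underline\phi\ge\frac\theta2|hb+2\nabla\psi|^2$. In both cases $\mathcal L\underline\phi\ge0$.

Since $\ell\ge\frac2{10}$, the barrier vanishes for $|x-y|\ge\frac9{10}r$. Hence $g:=(\underline\phi-\phi)_+\mathbf 1_{B_r(y)}$ vanishes there too, and is an admissible test function. Testing $\mathcal L(\underline\phi-\phi)\ge0$ by $g$ gives
\[
-\frac{\mathrm d}{\mathrm ds}\io g^2\le\frac{K^2}{2s}\io g^2\qquad\text{on }(0,\tau).
\]
As $\underline\phi(\tau)\le(\xi\phi(\tau))^2\le\phi(\tau)$ in $\Ob\cap B_r(y)$, we have $g(\tau)=0$ and therefore $g\equiv0$. Because $\ell\le\frac3{10}$, we conclude that $\phi\ge\delta_2^{K^2/2}/100=:1-\gamma$ in $Q_{\lambda r}$.
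\end{proof}

\begin{lemma}\label{lem:grad}
As $s\searrow0$, $\phi(s)$ converges uniformly in $\Ob$. Moreover, there is $\alpha\in(0,\frac12]$ such that
\[
\|\nabla\phi(s)\|_\infty\le\frac C{\sqrt s}\,k\Big(\frac st\Big)\quad\text{for }s\in(0,t),\qquad\text{where }k(\xi):=\frac{\xi^\alpha}{\sqrt{1-\xi}}.
\]
\end{lemma}
\begin{proof}
Iterating Lemma~\ref{lem:osc} gives $\osc_{Q_r}\phi\le C(r^2/t)^\alpha$ for $r\le\sqrt t$, with some $\alpha\in(0,\frac12]$ and uniformly in $y$. This implies the uniform convergence. Together with $|\phi|\le1$ it also shows that
\[
|\phi(x,s)-\phi(y,s)|\le Ct^{-\alpha}(|x-y|^2+s)^\alpha\qquad\text{for all }x,y\in\Ob,\ s\in(0,t].
\]
Fix $s<t$, and let $s_1:=\min\{2s,t\}$ and $N(h):=\|\nabla\phi(s_1-h)\|_\infty$. Duhamel's formula, \eqref{modulus} and \eqref{sg} yield
\[
N(h)\le C\Big(\frac st\Big)^\alpha h^{-\frac12}+\frac C{\sqrt s}\int_0^h(h-h')^{-\frac12}N(h')\dd h'\qquad\text{for }0<h\le s_1-s\le s.
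\]
The singular Gronwall lemma \cite[Lemma~7.1.1]{Henry}, applied in the variable $h/s\in(0,1]$, gives $N(h)\le C(s/t)^\alpha h^{-1/2}$. We take $h=s_1-s$ and note that $s_1-s\ge s(1-\frac st)$.
\end{proof}

The gain of the power $\alpha$ makes $\int_0^1k(\xi)\frac{\mathrm d\xi}\xi$ finite, which is what the next proof needs.

\begin{lemma}\label{lem:unique}
Two solutions with the same data $(u_0,v_0)\in\Mp\times\B$ coincide.
\end{lemma}
\begin{proof}
Let $(u,v)$ and $(\tilde u,\tilde v)$ be such solutions. Then $U:=u-\tilde u$ solves
\[
U_t=\Delta U-\nabla\cdot(Ub)-\nabla\cdot F+g,\qquad F:=\chi\tilde u\nabla(v-\tilde v),\quad g:=\big(\kappa-\mu(u+\tilde u)\big)U,
\]
and $g\in L^1(\Om\times(0,1))$. For $T\in(0,1]$ put
\[
M:=\sup_{0<t\le T}\|U(t)\|_1<\infty,\qquad A(t):=t\|u(t)+\tilde u(t)\|_\infty.
\]
By Lemma~\ref{lem:w} and \eqref{sg}, $\|\nabla(v-\tilde v)(s)\|_1\le CM\sqrt s$. Hence
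\begin{equation}\label{F}
\|F(s)\|_1\le CMA(s)s^{-1/2}\qquad\text{for }s\le T.
\end{equation}

\emph{Step 1: The reaction term.} For $\tau\in(0,T)$ let $Z_\tau$ vanish for $t\le\tau$ and solve $Z_t=\Delta Z-\nabla\cdot(Zb)+g$, $\partial_\nu Z=0$, for $t>\tau$. Testing by $Z_\tau/\sqrt{Z_\tau^2+\delta}$ and letting $\delta\searrow0$ gives Kato's inequality
\[
\|Z_\tau(t)\|_1\le\int_\tau^t\io g\sgn Z_\tau.
\]
In the same way, $\|Z_\tau(t)-Z_{\tau'}(t)\|_1\le\int_{\tau'}^\tau\|g\|_1$ for $\tau'<\tau$. So $Z_\tau$ converges to some $Z$ in $C([0,T];L^1(\Om))$ as $\tau\searrow0$. Set $Y_\tau:=U-Z_\tau$ and $Y:=U-Z$. Because $-U\sgn Z_\tau\le|Y_\tau|$, we have
\[
g\sgn Z_\tau\le|\kappa||U|+\mu(u+\tilde u)\min\{|U|,|Y_\tau|\}.
\]
As $(u+\tilde u)|U|$ is integrable, dominated convergence yields
\begin{equation}\label{Z}
\|Z(t)\|_1\le|\kappa|TM+\mu\int_0^TA(s)\|Y(s)\|_1\frac{\mathrm ds}s\qquad\text{for }t\le T.
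\end{equation}

\emph{Step 2: The taxis term.} For $t\le T$ and $\phi$ as in \eqref{adj},
\[
\io Y_\tau(t)\eta=\io U(\tau)\phi(\tau)+\int_\tau^t\io F\cdot\nabla\phi.
\]
The first term on the right vanishes as $\tau\searrow0$. Indeed, $\phi(\tau)$ converges uniformly, while $U(\tau)$ is bounded in $L^1(\Om)$ and tends to $0$ weakly-$*$. We use \eqref{F} and Lemma~\ref{lem:grad} and take the supremum over $\eta$:
\begin{equation}\label{Y}
\|Y(t)\|_1\le CM\int_0^1k(\xi)A(\xi t)\frac{\mathrm d\xi}\xi\le CM\sup_{(0,T]}A.
\end{equation}

\emph{Step 3: Conclusion.} By the Cauchy--Schwarz inequality, $\int_0^TA(s)A(\xi s)\frac{\mathrm ds}s\le\int_0^TA^2(s)\frac{\mathrm ds}s$ for $\xi\in(0,1)$. Inserting the first bound of \eqref{Y} into \eqref{Z} and recalling $U=Y+Z$, we arrive at
\[
M\le C\Big(T+\sup_{(0,T]}A+\int_0^TA^2(s)\frac{\mathrm ds}s\Big)M,
\]
with $C$ independent of $T$. By Lemma~\ref{lem:scale}, the bracket tends to $0$ as $T\searrow0$. Thus $u=\tilde u$ on some interval $(0,T]$, and $v=\tilde v$ there by Lemma~\ref{lem:w}. For later times we apply Lemma~\ref{lem:ex}.
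\end{proof}

\subsection{Spreading of a point mass by a singular repellent}

Here we work in the setting of Theorem~\ref{thm:dirac}, and constants may depend on $a$. Let
\[
R_t:=t^{\frac1{2+a}},\qquad\gamma:=\frac12+\frac1{2+a}<1.
\]
Roughly speaking, the repellent moves the population to a ring of radius $R_t$ and width $\sqrt t$. Its area is of order $t^\gamma$, much larger than $t$. To make this precise, fix a radial function $0\le\eta\in C_c^\infty(\{1<|x|<2\})$ with integral one. For small $\eps>0$, let $(u^\eps,v^\eps)$ solve \eqref{sys:u}--\eqref{sys:b} for $t>\eps$, with
\begin{equation}\label{ring}
u^\eps(x,\eps)=R_\eps^{-2}\eta(x/R_\eps),\qquad v^\eps(\eps)=e^{\eps(\Delta-1)}v_0.
\end{equation}
These data are regular and have bounded masses. By uniqueness, the solutions are radial.

\begin{lemma}\label{lem:ring}
There are $t_0\in(0,1)$ and $C>0$ such that $\io(u^\eps(t))^2\le Ct^{-\gamma}$ whenever $0<\eps\le t\le t_0$. For each $r_0>0$, also $\|\nabla v^\eps(t)\|_{L^2(\Om\setminus B_{r_0})}$ is bounded uniformly in these $\eps$ and $t$.
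\end{lemma}
\begin{proof}
We omit the index $\eps$ and write $r:=|x|$, $\varrho:=r^2+t$ and $W:=\varrho^{-1-a/2}$.

\emph{Step 1: The drift.} The solution of the heat equation in $\R^2$ with datum $|x|^{-a}$ is
\[
H(x,t)=c_a\int_0^\infty\frac{s^{-a/2}}{s+t}\,e^{-\frac{r^2}{4(s+t)}}\dd s
\]
with some $c_a>0$. Differentiation gives $\nabla H=-hx$ and $\nabla h=-h_1x$. The functions $h$ and $h_1$ are positive and continuous on $\{t\ge0,\ \varrho>0\}$, and parabolically homogeneous of degrees $-2-a$ and $-4-a$. Hence
\[
C^{-1}W\le h\le CW,\qquad h_1\le c_1h/\varrho.
\]
Let $\zeta\in C_c^\infty(\Om)$ equal $1$ near the origin. Then $e^{t\Delta}v_0-\zeta H$ solves a Neumann heat problem with bounded source and Lipschitz initial datum. By \eqref{sg} and \eqref{modulus}, its gradient is bounded for $t\le1$, and hence so is that of $e^{t\Delta}v_0-H$. In view of Lemma~\ref{lem:w},
\[
\chi\nabla v=b_0+b_1,\qquad b_0:=|\chi|e^{-t}hx,\qquad\sup_{t\in[\eps,1]}\|b_1(t)\|_2+\int_\eps^1\|b_1\|_4^4\le C.
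\]
This proves the claim on $\nabla v$.

\emph{Step 2: A weighted energy.} Put $\beta:=\frac{c_1}2\ln(1+tW)$, $f:=ue^\beta$ and $y:=\io f^2$. Then
\[
\beta_t\le\frac Ct,\qquad\nabla\beta=-\frac{c_1(2+a)}2\,\frac{tW}{1+tW}\,\frac x\varrho.
\]
Testing \eqref{sys:u} by $ue^{2\beta}$ gives
\[
\tfrac12y'+\|\nabla f\|_2^2\le\frac Cty+\io f^2|\nabla\beta|^2+\io f(b_0+b_1)\cdot(\nabla f+f\nabla\beta).
\]
The contribution of $b_0$ equals $\io f^2(b_0\cdot\nabla\beta-\frac12\nabla\cdot b_0)+\frac12\int_{\partial\Om}f^2b_0\cdot\nu$, where
\[
b_0\cdot\nabla\beta-\tfrac12\nabla\cdot b_0\le|\chi|e^{-t}h\Big[-1+\frac{c_1r^2}{2\varrho}\Big(1-\frac{2tW}{1+tW}\Big)\Big]\le-2c_2W+\frac Ct
\]
for some $c_2>0$. For the last step, note that the square bracket is at most $-1$ if $tW\ge1$, and that $W<\frac1t$ otherwise. By the trace inequality, the boundary term is at most $\frac14\|\nabla f\|_2^2+Cy$. By the Young and Gagliardo--Nirenberg inequalities, the contribution of $b_1$ is at most
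\[
\tfrac14\|\nabla f\|_2^2+\io f^2|\nabla\beta|^2+C(1+\|b_1\|_4^4)y.
\]
Finally, $2|\nabla\beta|^2\le C/\varrho\le c_2W+C$ because $a>0$. Altogether,
\begin{equation}\label{ring1}
y'+\|\nabla f\|_2^2+2c_2\io Wf^2\le c_3\Big(\frac1t+\|b_1\|_4^4\Big)y\qquad\text{on }(\eps,1).
\end{equation}

\emph{Step 3: Use of radial symmetry.} Choose $\delta\in(0,\frac12)$ so small that $2c_2(2\delta^2)^{-1-a/2}\ge c_3+1$ and $(c_3+1)\delta^2\le1$. Then choose $t_0$ such that $2R_t<1$ and $\sqrt t\le\delta R_t$ for $t\le t_0$. For such $t$ we have $2c_2W\ge\frac{c_3+1}t$ in $B_{\delta R_t}$, and $f\le Cu$ outside this ball.

Divide $\Om\setminus B_{\delta R_t}$ into concentric annuli $S_j$ of equal width in $[\frac\delta2\sqrt t,\delta\sqrt t]$. In each of them the radius varies by a factor of at most two, and $|S_j|\ge\pi\delta^2t^\gamma$. As $f$ is radial, the one-dimensional Poincar\'e inequality gives
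\[
\int_{S_j}f^2\le\delta^2t\int_{S_j}|\nabla f|^2+\frac1{|S_j|}\Big(\int_{S_j}f\Big)^2.
\]
Summing over $j$ and using the mass bound, we obtain
\[
\frac{c_3+1}ty\le\|\nabla f\|_2^2+2c_2\io Wf^2+Ct^{-1-\gamma}.
\]
So \eqref{ring1} turns into $(ty)'\le c_3\|b_1\|_4^4\,ty+Ct^{-\gamma}$. On the support of $u(\eps)$ we have $\eps W\le1$, whence $y(\eps)\le CR_\eps^{-2}\le C\eps^{-\gamma}$. Gronwall's lemma yields $ty(t)\le Ct^{1-\gamma}$, and the claim follows from $u\le f$.
\end{proof}

\section{Regularity for positive times. Bounds in terms of the mass}\label{sec:positive}

We return to $n\ge2$ and assume \eqref{convex} or \eqref{mu}, which is no restriction if $n=2$. In this section $(u,v)$ is a solution from Lemma~\ref{lem:ex}, and $m$ only bounds $u_0(\Ob)+v_0(\Ob)$. We fix $T\le1$ with $T<T_{\max}$ and write $Q:=\Om\times(0,T)$. No constant depends on $T$. We begin with the maximal regularity argument of \cite{YCJZ,ZLBZ}, adding a time weight that removes the initial data.

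\begin{lemma}\label{lem:Lq}
Assume \eqref{mu} and let $N:=1+\frac n2$. Then $\|t^N\nabla v\|_{L^r(Q)}\le C$ for some finite $r>n+2$.
\end{lemma}
\begin{proof}
Let $q:=p+1$, $A:=\|t^Nu\|_{L^q(Q)}$ and $B:=\|t^N\Delta v\|_{L^q(Q)}$. Testing \eqref{sys:u} by $u^{p-1}$ gives
\[
\frac1p\ddt\io u^p+\mu\io u^q\le\frac{p-1}p|\chi|\io u^p|\Delta v|+|\kappa|\io u^p.
\]
We multiply by $t^{Nq}$, integrate, and use $t^{Nq-1}u^p\le(t^Nu)^p$ and H\"older's inequality. After division by $A^p$, this yields
\begin{equation}\label{AB}
\mu A\le\tfrac{p-1}p|\chi|B+C.
\end{equation}
The function $\hat v:=t^Nv$ vanishes at $t=0$ and solves $\hat v_t=\Delta\hat v-\hat v+f$ with $f:=t^Nu+Nt^{N-1}v$. At each fixed time we have $v=e^{s\Delta}v-\int_0^se^{s'\Delta}\Delta v\dd s'$, so $\|v\|_q\le Cs^{-n/2}+s\|\Delta v\|_q$ for $s\le1$. Taking $s=\delta t$ with $\delta\in(0,1)$, we get
\[
B\le\Lambda_q\|f\|_{L^q(Q)}\le\Lambda_q\big(A+N\delta B+C\delta^{-n/2}\big).
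\]
For small $\delta$, this and \eqref{AB} bound $A$, $B$ and $\|f\|_{L^q(Q)}$, thanks to \eqref{mu}.

Since $q>\frac{n+2}2$, there is a finite $r>\max\{q,n+2\}$ with $d:=\frac1q-\frac1r<\frac1{n+2}$. By \eqref{sg},
\[
\|\nabla\hat v(t)\|_r\le C\int_0^t(t-s)^{-\frac12-\frac{nd}2}\|f(s)\|_q\dd s.
\]
The kernel lies in $L^{1/(1-d)}((0,1))$, so Young's convolution inequality completes the proof.
\end{proof}

\begin{lemma}\label{lem:Linf}
There is $L>0$ such that $\|u(t)\|_\infty\le Ct^{-L}$ for $t\in(0,T]$.
\end{lemma}
\begin{proof}
First assume \eqref{mu}. Pick $\theta>0$ with $\frac1r+\theta<\frac1{n+2}$, and let $L:=N/\theta$ and $M:=\sup_{t\le T}t^L\|u(t)\|_\infty$. Interpolation with the mass gives $\|t^{L-N}u(t)\|_{1/\theta}\le CM^{1-\theta}$. Moreover,
\[
(t^Lu)_t\le\Delta(t^Lu)-\chi\nabla\cdot\big(t^{L-N}u\;t^N\nabla v\big)+(L+|\kappa|)t^{L-N}u.
\]
By comparison and \eqref{sg},
\[
M\le CM^{1-\theta}\sup_{t\le T}\int_0^t\Big((t-s)^{-\frac12-\frac n2(\frac1r+\theta)}\|s^N\nabla v(s)\|_r+(t-s)^{-\frac{n\theta}2}\Big)\dd s.
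\]
Since $\frac12+\frac n2(\frac1r+\theta)<1-\frac1r$, H\"older's inequality and Lemma~\ref{lem:Lq} bound the integral. Hence $M\le C$.

Now assume \eqref{convex}. Following \cite{W10}, let $Y:=u+\frac\chi2|\nabla v|^2$. Convexity gives $\partial_\nu Y\le0$, and
\[
Y_t-\Delta Y=-\chi|D^2v|^2-\chi|\nabla v|^2-\chi u\Delta v+\kappa u-\mu u^2\le\kappa u-\big(\mu-\tfrac{n\chi}4\big)u^2\le C.
\]
Thus $\|Y(t)\|_\infty\le Ct^{-n/2}\|Y(\frac t2)\|_1+C$. By Lemma~\ref{lem:w} and \eqref{sg}, $\|Y(\frac t2)\|_1\le Ct^{-1-n/2}$.
\end{proof}

\begin{lemma}\label{lem:C2}
We have $T_{\max}=\infty$. For every $\tau>0$ there are $\alpha\in(0,1)$ and $C(\tau)>0$ such that
\[
\|u\|_{C^{2+\alpha,1+\frac\alpha2}(\Ob\times[t,t+1])}+\|v\|_{C^{2+\alpha,1+\frac\alpha2}(\Ob\times[t,t+1])}\le C(\tau)\qquad\text{for all }t\ge\tau.
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:mass}, we may apply Lemma~\ref{lem:Linf} to all time translates of $(u,v)$. Hence $\|u(t)\|_\infty\le C(1+t^{-L})$ on $(0,T_{\max})$, and so $T_{\max}=\infty$. Duhamel's formula and \eqref{sg} then bound $v(t)$ in $W^{1,\infty}(\Om)$ for $t\ge\frac\tau4$. For these times $u$ solves a heat equation with bounded source and bounded flux term, so parabolic H\"older estimates \cite{PV} apply for $t\ge\frac\tau2$. Schauder estimates \cite{LSU} with a temporal cut-off, first for $v$ and then for $u$, finish the proof as in \cite[Lemmata~4.6 and~4.7]{L}.
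\end{proof}

\section{Proofs of the theorems: Limits and their initial traces}\label{sec:proofs}

Given $u_0,v_0\in\Mp$ and $\eps\in(0,1)$, let $(u_\eps,v_\eps)$ be the global solution with the regular data $(e^{\eps\Delta}u_0,e^{\eps\Delta}v_0)$.

\begin{lemma}\label{lem:conv}
Every sequence $\eps_j\searrow0$ has a subsequence along which $(u_\eps,v_\eps)$ converges in $C^{2,1}_{loc}(\Ob\times(0,\infty))$. The limit $(u,v)$ is nonnegative, solves \eqref{sys:u}--\eqref{sys:b}, is bounded in $\Om\times(\tau,\infty)$ for each $\tau>0$, and satisfies
\begin{equation}\label{limit}
\io u(t)\le e^{|\kappa|t}u_0(\Ob),\qquad\|v(t)-e^{t(\Delta-1)}v_0\|_1\le Ct\qquad\text{for }t\in(0,1].
\end{equation}
In particular, $v(t)\to v_0$ weakly-$*$ as $t\searrow0$.
\end{lemma}
\begin{proof}
Combine Lemma~\ref{lem:C2} with the Arzel\`a--Ascoli theorem, and pass to the limit in Lemmata~\ref{lem:mass} and~\ref{lem:w}.
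\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:L1}]
Let $(u,v)$ be as in Lemma~\ref{lem:conv}, and let $v_{ac}$ be the density of the absolutely continuous part of $v_0$. Up to arbitrarily small mass, the singular part of $v_0$ is concentrated on a compact null set. By \eqref{gauss}, therefore, $e^{t\Delta}v_0\to v_{ac}$ in measure as $t\searrow0$. By \eqref{limit}, also $v(t)\to v_{ac}$ in measure.

Letting first $\eps\searrow0$ and then $t\searrow0$ in Lemma~\ref{lem:E}, we obtain by bounded convergence that
\[
\limsup_{t\searrow0}\io\frac{e^{-\lambda v_{ac}}\zeta^2}{1+u(t)}\le\io\frac{e^{-\lambda v_{ac}}\zeta^2}{1+u_0}\qquad\text{for all }\zeta\in C^1(\Ob).
\]
As $v_{ac}<\infty$ a.e., the functions $e^{-\lambda v_{ac}}\zeta^2$ are dense in the nonnegative cone of $L^1(\Om)$. Hence
\begin{equation}\label{onesided}
\limsup_{t\searrow0}\io\frac\psi{1+u(t)}\le\io\frac\psi{1+u_0}\qquad\text{for all }0\le\psi\in L^1(\Om).
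\end{equation}
Let $g_k:=\min\{u_0,k\}$ for $k\in\mathbb N$. We have the identity
\[
\frac{(u-g_k)^2}{1+u}=(1+u)-2(1+g_k)+\frac{(1+g_k)^2}{1+u}.
\]
Using \eqref{limit} for the first term and \eqref{onesided} for the last, we find
\[
\limsup_{t\searrow0}\io\frac{(u(t)-g_k)^2}{1+u(t)}\le\io\frac{(u_0-g_k)^2}{1+u_0}\le\|u_0-g_k\|_1.
\]
By the Cauchy--Schwarz inequality, $\limsup_{t\searrow0}\|u(t)-g_k\|_1^2\le C\|u_0-g_k\|_1$. Letting $k\to\infty$ shows that $u(t)\to u_0$ in $L^1(\Om)$, so $(u,v)$ is a solution. The claims on $v$ follow from Lemma~\ref{lem:w} and the strong continuity of the heat semigroup on $L^1(\Om)$ and $W^{1,2}(\Om)$.
\end{proof}

\begin{lemma}\label{lem:pot}
Let $n=2$ and $u_0\in\Mp$. Then $u_0^*$ is the increasing limit of measures $\sigma_k$ of finite energy. It is the largest measure below $u_0$ that vanishes on all polar sets.
\end{lemma}
\begin{proof}
Let $\sigma_k:=u_0|_{\{P\le k\}}$, with $P$ from \eqref{def:P}. The logarithmic kernel is bounded below on $\Ob\times\Ob$, and $\int P\dd\sigma_k<\infty$. So $\sigma_k$ has finite energy. As $\sigma_k\nearrow u_0^*$, the measure $u_0^*$ vanishes on polar sets. It is maximal because the set on which the superharmonic function $P$ is infinite is polar \cite[Thm.~3.5.1]{Ransford}.
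\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (ii) is Lemma~\ref{lem:unique}. For (iii), let $(u,v)$ be any limit as in Lemma~\ref{lem:conv}. Let $0\le\varphi\in C^2(\Ob)$ with $\partial_\nu\varphi=0$. By Lemmata~\ref{lem:mass}, \ref{lem:B} and~\ref{lem:scale},
\[
\ddt\io u_\eps\varphi\le\io u_\eps(\Delta\varphi+\chi\nabla v_\eps\cdot\nabla\varphi+\kappa\varphi)\le\frac{C(\varphi)}{\sqrt t}\qquad\text{on }(0,1).
\]
Hence $t\mapsto\io u(t)\varphi-2C(\varphi)\sqrt t$ is nonincreasing and bounded above by $\int\varphi\dd u_0$. Such $\varphi$ are dense in the nonnegative cone of $C(\Ob)$. As $t\searrow0$, $u(t)$ thus converges weakly-$*$ to some $\tilde u_0\in\Mp$ with $\tilde u_0\le u_0$.

So $(u,v)$ is a solution with data $(\tilde u_0,v_0)$, and Lemmata~\ref{lem:nec} and~\ref{lem:pot} give $\tilde u_0\le u_0^*$. On the other hand, we apply Lemma~\ref{lem:suff} to $\sigma_k$ and let first $\eps\searrow0$ and then $t\searrow0$. By \eqref{energy}, this yields $\tilde u_0(\Ob)\ge\sigma_k(\Ob)$ for every $k$. Therefore $\tilde u_0=u_0^*$. By (ii), the limit does not depend on the subsequence, which proves (iii).

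In (i), the two conditions on $u_0$ are equivalent by Lemma~\ref{lem:pot}. They are necessary by Lemma~\ref{lem:nec} and sufficient by (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dirac}]
As in Lemma~\ref{lem:conv}, the solutions defined by \eqref{ring} converge, along a sequence $\eps\searrow0$, to a nonnegative classical solution $(u,v)$ of \eqref{sys:u}--\eqref{sys:b} with $\|v(t)-e^{t(\Delta-1)}v_0\|_1\le Ct$ for $t\le1$. Let $\varphi\in C^2(\Ob)$ be constant near the origin, with $\partial_\nu\varphi=0$. By Lemma~\ref{lem:ring},
\[
\Big|\ddt\io u^\eps\varphi\Big|=\Big|\io u^\eps\big(\Delta\varphi+\chi\nabla v^\eps\cdot\nabla\varphi+\kappa\varphi-\mu u^\eps\varphi\big)\Big|\le C(\varphi)t^{-\gamma}\qquad\text{on }(\eps,t_0).
\]
Also $\io u^\eps(\eps)\varphi=\varphi(0)$ for small $\eps$. As $\gamma<1$, it follows that $\io u(t)\varphi\to\varphi(0)$ as $t\searrow0$. These $\varphi$ are dense in $C(\Ob)$ and the mass is bounded, so $u(t)\to\delta_0$ weakly-$*$. Finally, $\{0\}$ is polar, and $|x|^{-a}\in W^{1,p}(\Om)$ whenever $p<\frac2{1+a}$.
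\end{proof}

\end{document}
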